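\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=black, citecolor=black}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}

\numberwithin{equation}{subsection}

\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{conj}[subsection]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\rddown}[1]{\left\lfloor{#1}\right\rfloor}

\title[The index is computed in the coregularity]{The Index of a log Calabi-Yau Pair is Computed in its Coregularity}
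\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 MSC: 14J32, 14E30, 14J28, 14J50}

\begin{document}

\begin{abstract}
We show that the index of a log canonical Calabi-Yau pair with standard coefficients and coregularity $c$ is, up to a factor $2$, the index of a klt Calabi-Yau pair of dimension $c$. This holds in every dimension, and there is a version for hyperstandard coefficients. In coregularity two it follows that the indices are exactly the integers $m\neq 60$ with $\varphi(m)\leq 20$, so the optimal bound is $66$. The statement fails for semi-log canonical pairs: in coregularity two exactly one further index occurs, namely $60$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the sharp form of the index conjecture. The \emph{index} of a log Calabi-Yau pair $(X,B)$ is the least $n\in\N$ with $n(K_X+B)\sim 0$. The index conjecture predicted a bound for it in terms of the dimension and the coefficients.

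Xu \cite{Xu} proved the conjecture for lc threefolds, using the gap theorem of Jiang \cite{Jiang}. He also reduced the general case to the index conjecture for klt varieties together with the boundedness of B-pluricanonical representations. Jiang and Liu \cite{JL} bounded these representations in dimension two. The conjecture has recently been proved in all dimensions, including the slc case \cite{OAI}; see also \cite{UI}.

It remains to find out which indices occur. Let $I_d$ be the set of indices of klt log Calabi-Yau pairs of dimension $d$ with standard coefficients. Let $s_0=2$ and $s_{i+1}=s_i(s_i-1)+1$.

\begin{conj}[Esser--Totaro--Wang \cite{ETW}]\label{conj-ETW}
The largest element of $I_d$ is $(s_d-1)(2s_d-3)$. This is also the largest index of a terminal Calabi-Yau variety of dimension $d+1$.
\end{conj}

We determine the indices of all lc pairs in terms of those of klt pairs. The \emph{coregularity} of $(X,B)$ is the dimension of a minimal lc centre of a dlt modification. For $\lambda\in\N$ we use the hyperstandard set
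$$
\Phi_\lambda=\Big\{1-\frac{j}{\lambda m}\ \Big|\ m\in\N,\ j=0,1,\dots,\lambda\Big\}.
$$
Thus $\Phi_1$ is the set of standard coefficients, and any finite set of rational numbers in $[0,1]$ lies in some $\Phi_\lambda$. Our main result is the following.

\begin{thm}\label{thm-main}
Let $\lambda$ be a natural number. Assume that $(X,B)$ is a projective pair, of any dimension, such that
\begin{itemize}
\item $(X,B)$ is lc of coregularity $c$,
\item $B\in\Phi_\lambda$, and
\item $K_X+B\sim_\Q 0$.
\end{itemize}
Then there is a klt log Calabi-Yau pair $(Z,B_Z)$ of dimension $c$ with $B_Z\in\Phi_\lambda$ such that, for every even multiple $n$ of $\lambda$,
$$
n(K_X+B)\sim 0\quad\Longleftrightarrow\quad n(K_Z+B_Z)\sim 0 .
$$
\end{thm}

Here ``even multiple of $\lambda$'' means a positive integer divisible by both $2$ and $\lambda$. One cannot in general take $Z$ to be a minimal lc centre of $X$, because the index can drop under adjunction. For standard coefficients we get an exact description.

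\begin{thm}\label{thm-standard}
Let $d>c\geq 0$. A natural number $m$ is the index of an lc log Calabi-Yau pair of dimension $d$ and coregularity $c$ with standard coefficients if and only if $\lcm(2,m)=\lcm(2,m')$ for some $m'\in I_c$.
\end{thm}

So a non-klt pair of dimension $d$ with standard coefficients has index at most $2\max I_{d-1}$. In particular, if the first assertion of Conjecture \ref{conj-ETW} holds in dimensions $d-1$ and $d$, then it holds for all lc pairs of dimension $d$ with standard coefficients.

Filipazzi, Mauri and Moraga \cite{FMM} found the sharp bound in coregularity zero. Figueroa, Filipazzi, Moraga and Peng \cite{FFMP} treated coregularity one, and gave a conditional bound in higher coregularity. That bound, like the inductive bounds of \cite{Fuj,Xu}, passes through B-pluricanonical representations of minimal lc centres. These representations involve birational automorphisms of infinite order. Theorem \ref{thm-main} says that for normal pairs only automorphisms of finite order matter.

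This difference is already visible in coregularity two, where we can list all indices in every dimension. Let $\varphi$ be Euler's function.

\begin{thm}\label{thm-two}
Let $d\geq 3$, and consider log Calabi-Yau pairs of dimension $d$ and coregularity two with standard coefficients.
\begin{enumerate}
\item The indices of the lc pairs are exactly the $m$ with $\varphi(m)\leq 20$ and $m\neq 60$.
\item The indices of the connected slc pairs are exactly the $m$ with $\varphi(m)\leq 20$.
\end{enumerate}
In both cases the largest index is $66$. In particular, Theorem \ref{thm-main} is false for slc pairs.
\end{thm}

The list in (1) was known for klt surface pairs \cite{Ish,MO,Mas}. The method also applies to Calabi-Yau varieties which degenerate.

\begin{thm}\label{thm-degeneration}
Let $Y\to C$ be a projective contraction to a smooth curve, and let $Y_0$ be the fibre over a point $0\in C$. Assume that
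\begin{itemize}
\item $K_Y\sim 0$, and $(Y,Y_0)$ is lc of coregularity $c$ over $0$,
\item a general fibre $V$ is canonical of dimension $d$, and $H^j(V,\OO_V)=0$ for $0<j<d$, and
\item $g$ is an automorphism of $Y$ over $C$ of finite order, acting on $H^0(V,K_V)$ with order $m$.
\end{itemize}
Then $\lcm(2,m)=\lcm(2,m')$ for some $m'\in I_c$.
\end{thm}

For example, let $V$ be the index one cover of a terminal Calabi-Yau variety of dimension $d$. Suppose that $V$, with its deck transformation, has a degeneration as above with $c<d$. Then the index of the terminal variety lies in $I_{d-1}$ up to a factor $2$, which agrees with the second assertion of Conjecture \ref{conj-ETW}.

\begin{rem}
Our results are sharp reductions to the klt case. They give no new upper bound for $I_d$ itself, and we do not prove Conjecture \ref{conj-ETW} in any new dimension.
\end{rem}

The proof of Theorem \ref{thm-main} uses the Fano type models of Koll\'ar and Xu \cite{KX}, and their computation of the cohomology of dual complexes. We apply these to the cyclic cover defined by $K_X+B$. If the fibres of the model have positive coregularity, the dual complex of the cover is rationally acyclic. The Lefschetz formula then gives an lc place fixed by the deck group, and adjunction to this place loses nothing. If the fibres have coregularity zero, a residue identifies the index with that of a klt pair on the base.

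Section 2 fixes notation and collects the tools we need. The theorems are proved in Section 3.

\section{Preliminary}

We work over $\C$. Boundaries have rational coefficients, and $\N$ is the set of positive integers. For singularities of pairs we follow \cite{Kol,KM}.

\subsection{Calabi-Yau pairs}
A \emph{log Calabi-Yau pair} is a projective lc (or, when we say so, slc) pair $(X,B)$ with $K_X+B\sim_\Q0$. The relation $n(K_X+B)\sim0$ includes the condition that $nB$ is integral. We write $B\in\Phi$ if the coefficients of $B$ lie in $\Phi$.

An \emph{$n$-form} on a normal variety $X$ is a non-zero rational section $\omega$ of $\omega_X^{\otimes n}$. It defines a sub-pair $(X,B_\omega)$, where $B_\omega=-\frac1n\divi(\omega)$. Then $n(K_X+B)\sim 0$ if and only if $B=B_\omega$ for some $n$-form $\omega$. If $X$ is projective, such an $\omega$ is unique up to a constant.

We write $a(E,\omega)$ for the log discrepancy of a divisor $E$ with respect to $(X,B_\omega)$. Let $\pi\colon V\to X$ be dominant and generically finite. If a divisor $Q$ over $V$ lies above a divisor $P$ over $X$ with ramification index $e$, then
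\begin{equation}\label{eq-ramification}
a(Q,\pi^*\omega)=e\cdot a(P,\omega).
\end{equation}

\subsection{Dlt modifications and coregularity}
Let a finite group act on an lc pair. Running the usual MMP equivariantly gives an equivariant dlt modification on which every invariant Weil divisor is $\Q$-Cartier. It can be chosen to extract any given invariant lc place.

All minimal lc centres of a dlt log Calabi-Yau pair have the same dimension \cite[Theorem 4.40]{Kol}. The same holds for the centres over a point of the base of a log Calabi-Yau contraction. This dimension is the coregularity. For a klt pair it is $\dim X$, and for a connected slc pair it is computed on any component of the normalisation.

The number $\dim X-c$ is the largest rational rank of a quasi-monomial valuation of log discrepancy zero. So coregularity is preserved by crepant generically finite maps. It is also preserved by adjunction to a component of $\rddown B$.

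\subsection{Cyclic covers}
The next two lemmas translate pairs with coefficients in $\Phi_\lambda$ into automorphisms of finite order, and back.

\begin{lem}\label{lem-cover}
Let $(X,B)$ be an lc log Calabi-Yau pair with $B\in\Phi_\lambda$. Let $r$ be the least natural number with $r\lambda(K_X+B)\sim0$. Then there are a cyclic cover $\pi\colon Y\to X$ of degree $r$, a generator $g$ of its group, and a $\lambda$-form $\theta$ on $Y$ such that
\begin{itemize}
\item $B_\theta\geq0$ and $K_Y+B_\theta=\pi^*(K_X+B)$, and
\item $g^*\theta=\zeta\theta$, where $\zeta$ is a primitive $r$-th root of unity.
\end{itemize}
In particular, $k\lambda(K_X+B)\sim0$ if and only if $\zeta^k=1$.
\end{lem}

\begin{proof}
Write $B=B_\omega$ with $\omega=f\xi^{r\lambda}$, where $\xi$ is a rational top form and $f\in\C(X)$. By the minimality of $r$, the function $f$ is not a $p$-th power for any prime $p$ dividing $r$. Let $Y$ be the normalisation of $X$ in the degree $r$ extension $\C(X)(f^{1/r})$, and put $\theta=f^{1/r}\xi^\lambda$.

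Only the effectivity of $B_\theta$ needs proof. Let $P$ be a prime divisor on $X$ with coefficient $1-\frac{j}{\lambda m}$ in $B$. Then $\ord_P(f)/r\equiv j/m \pmod\Z$, so the ramification index $e$ over $P$ divides $m$. By \eqref{eq-ramification}, each prime divisor above $P$ has log discrepancy $\frac{ej}{\lambda m}\leq 1$.
\end{proof}

\begin{lem}\label{lem-descent}
Let $V$ be a normal projective variety with a $\lambda$-form $\theta$ such that $B_\theta\geq 0$ and $(V,B_\theta)$ is lc.
\begin{enumerate}
\item Let $\pi\colon V\to X$ be a generically finite surjective morphism to a normal projective variety. Let $\omega$ be a form on $X$ such that $\pi^*\omega$ is a constant multiple of a power of $\theta$. Then $(X,B_\omega)$ is an lc log Calabi-Yau pair with $B_\omega\in\Phi_\lambda$. It is klt if $(V,B_\theta)$ is klt.
\item Let $g$ be an automorphism of $V$ of finite order with $g^*\theta=\zeta\theta$. Then $X=V/\langle g\rangle$ carries a crepant boundary $B\in\Phi_\lambda$, and $k\lambda(K_X+B)\sim0$ if and only if $\zeta^k=1$.
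\end{enumerate}
\end{lem}

\begin{proof}
(1) Every prime divisor $P$ on $X$ is the image of a prime divisor $Q$ on $V$, and $a(Q,\theta)=j/\lambda$ with $0\leq j\leq\lambda$. By \eqref{eq-ramification}, the coefficient of $P$ in $B_\omega$ is $1-\frac{j}{\lambda e}$. The same formula, applied to exceptional divisors, gives the assertions on singularities.

(2) A power of $\theta$ is invariant and descends to $X$, so (1) applies. If $\zeta^k=1$, then $\theta^k$ descends and trivialises $k\lambda(K_X+B)$. Conversely, a $k\lambda$-form defining $B$ pulls back to an invariant constant multiple of $\theta^k$.
\end{proof}

\subsection{Residues and B-birational maps}\label{ss-residue}
Let $\theta$ be a $\lambda$-form on $Y$ such that $(Y,B_\theta)$ is an lc pair. For an lc place $E$ there is a canonical Poincar\'e residue $\Res_E\theta$, which is a $\lambda$-form on $E$. It commutes with automorphisms preserving $E$, and it commutes with finite pullbacks up to a non-zero constant. If $E$ is a divisor on $Y$, then $\Res_E\theta$ defines the different on the normalisation of $E$, which is effective and lc.

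If the pair is dlt and $S$ is an lc centre, iterating gives $\Res_S\theta$. It is well defined up to a factor $(-1)^\lambda$. We use the following consequence of Koll\'ar's theory of $\PP^1$-links \cite[Theorems 4.40 and 4.45]{Kol}. Let $S$ and $S'$ be minimal lc centres on dlt models of one log Calabi-Yau pair. Then there is a birational map $\tau\colon S\dashrightarrow S'$ with
\begin{equation}\label{eq-link}
\tau^*\Res_{S'}\theta=(\pm1)^\lambda\Res_S\theta .
\end{equation}
The same holds for minimal lc centres over a point of the base of a log Calabi-Yau contraction.

\subsection{Dual complexes}\label{ss-dual}
Let $(Y,B)$ be dlt and $D=\rddown B=\sum D_i$. Put $D_J=\bigcap_{i\in J}D_i$. The rational cohomology of the dual complex $\DD(D)$ is computed by the complex
\begin{equation}\label{eq-cochain}
C^p(D)=\bigoplus_{|J|=p+1}H^0(D_J,\Q).
\end{equation}
If $D$ is projective, there are injections
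\begin{equation}\label{eq-inject}
H^j(\DD(D),\C)\hookrightarrow H^j(D,\OO_D).
\end{equation}
See \cite[Section 4]{KX}. The snc case is \cite[Lemma 3.63]{Kol}, and the dlt case reduces to it by \cite[Theorem 2.87]{Kol}. We call $\DD(D)$ \emph{acyclic} if it has the rational cohomology of a point.

\begin{lem}\label{lem-lefschetz}
Let $g$ be an automorphism of a dlt pair $(Y,B)$. If $\DD(\rddown B)$ is acyclic, then $(Y,B)$ has a $g$-invariant lc place.
\end{lem}

\begin{proof}
The automorphism $g$ permutes the cells of the dual complex, and its Lefschetz number is $1$. If no cell were sent to itself, the trace of $g$ on every cochain group would be zero. So some stratum of $\rddown B$ is $g$-invariant. The pair is snc at the generic point of this stratum. The order of vanishing along the stratum is therefore an lc place, and it is $g$-invariant.
\end{proof}

\subsection{Fano type models}
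We need two results from the work of Koll\'ar and Xu.

\begin{thm}[{\cite[Theorem 49]{KX}}]\label{thm-KX}
Let $(X,B)$ be a $\Q$-factorial dlt log Calabi-Yau pair. Then there are a crepant birational map $\phi\colon (X,B)\dashrightarrow(\bar X,\bar B)$ to an lc log Calabi-Yau pair and a contraction $q\colon\bar X\to Z$ such that
\begin{itemize}
\item $\rddown{\bar B}$ is the support of an effective $q$-ample divisor,
\item every lc centre of $(\bar X,\bar B)$ dominates $Z$, and
\item $\phi^{-1}$ is an open embedding on $\bar X\setminus\rddown{\bar B}$.
\end{itemize}
\end{thm}

The last property has two consequences. Every lc place of $(\bar X,\bar B)$ has its centre in $\rddown{\bar B}$, and $\bar B\in\Phi_\lambda$ whenever $B\in\Phi_\lambda$. The next lemma is also essentially in \cite{KX}. We include its proof.

\begin{lem}\label{lem-acyclic}
Let $(F,B)$ be a dlt log Calabi-Yau pair of positive coregularity. Assume that $D=\rddown B$ and $B-D$ are $\Q$-Cartier, and that $D$ is the support of an effective nef and big $\Q$-Cartier divisor $H$. Then $\DD(D)$ is acyclic.
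\end{lem}

\begin{proof}
Put $f=\dim F$. Since $D\neq0$ and the coregularity is positive, we have $f\geq2$ and $\dim\DD(D)\leq f-2$.

For small $\epsilon>0$ the pairs $(F,B-\epsilon H)$ and $(F,D-\epsilon H)$ are klt. Kawamata--Viehweg vanishing for these two pairs gives
$$
H^j(F,\OO_F)=0\quad\text{and}\quad H^j(F,\OO_F(K_F+D))=0\qquad (j>0).
$$
By Serre duality \cite[Corollary 5.27]{KM}, we get $H^j(F,\OO_F(-D))=0$ for $j<f$. Hence $H^0(D,\OO_D)=\C$, and $H^j(D,\OO_D)=0$ for $0<j\leq f-2$. Now apply \eqref{eq-inject}.
\end{proof}

\subsection{Surfaces}
We use the following two classification results.

\begin{thm}[\cite{Ish,MO}; see also \cite{ETW,Mas}]\label{thm-surface}
$I_2=\{m\in\N \mid \varphi(m)\leq20,\ m\neq60\}$.
\end{thm}

\begin{thm}[\cite{BF}]\label{thm-BF}
Let $m\geq3$ and $\varphi(m)\leq20$. Then there are a projective K3 surface $S$ and an automorphism of $S$, possibly of infinite order, which acts on $H^0(S,K_S)$ by a primitive $m$-th root of unity.
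\end{thm}

Theorem \ref{thm-BF} is used only for $m=60$, and only to construct the example in Theorem \ref{thm-two}(2).

\section{Proof of main theorems}

\subsection{Proof of Theorem \ref{thm-main}}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We use induction on $d=\dim X$. If $(X,B)$ is klt, take $(Z,B_Z)=(X,B)$. From now on assume that it is not klt.

\medskip
\emph{Step 1: the set-up.}
Crepant birational pairs have the same index and coregularity. So we may pass to a $\Q$-factorial dlt modification, and then to the model of Theorem \ref{thm-KX}. We obtain a contraction $q\colon X\to Z$ and an effective $q$-ample divisor $H$ with support $\rddown B$. Every lc centre lies in $\Supp H$ and dominates $Z$.

Let $Y$, $g$, $\theta$, $\zeta$ and $r$ be given by Lemma \ref{lem-cover}, and let $Y\to Z'\to Z$ be the Stein factorisation. Then $g$ acts on $Z'$. Since $q$ is a contraction, the fixed field of $g$ in $\C(Z')$ is $\C(Z)$.

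Let $(Y',B')$ be a $g$-equivariant dlt modification of $(Y,B_\theta)$, and put $D=\rddown{B'}$. By \eqref{eq-ramification}, the lc places of $(Y,B_\theta)$ are the divisors lying above lc places of $(X,B)$. Thus every stratum of $D$ dominates $Z'$, and the pullback of $H$ to $Y'$ has support exactly $D$.

Let $(F,B_F)$ be a general fibre of $(Y',B')\to Z'$, and put $D_F=\rddown{B_F}$. This is a dlt log Calabi-Yau pair of coregularity
$$
c_F=c-\dim Z .
$$
The pullback of $H$ to $F$ is nef and big, with support $D_F$. The divisors $D$ and $B'-D$ are $g$-invariant, so they and their restrictions to $F$ are $\Q$-Cartier.

\medskip
\emph{Step 2: the case $c_F>0$.}
By Lemma \ref{lem-acyclic}, the complex $\DD(D_F)$ is acyclic. For each component $D_i$ of $D$, the intersection $D_i\cap F$ is normal, so its irreducible components are disjoint. Hence the cohomology of $\DD(D_F)$ is computed by the complex
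$$
\bigoplus_{|J|=p+1}H^0(D_J\cap F,\Q).
$$
The monodromy over a small Zariski open subset of $Z'$ acts on this complex through a finite group. Every stratum of $D$ is irreducible and dominates $Z'$, so the invariant subcomplex is the complex $C^\bullet(D)$ of \eqref{eq-cochain}. Taking invariants is exact over $\Q$. Therefore $\DD(D)$ is acyclic.

By Lemma \ref{lem-lefschetz} there is a $g$-invariant lc place $\tilde E$ over $Y$. It lies above an lc place $E$ of $(X,B)$. Choose a dlt modification $X_1\to X$ on which $E$ is a divisor, and let $(E,B_E)$ be given by adjunction. It is a log Calabi-Yau pair of dimension $d-1$ and coregularity $c$.

The normalisation of $X_1$ in $\C(Y)$ is the cover given by Lemma \ref{lem-cover} for $X_1$, so its boundary is effective. We regard $\tilde E$ as the normalisation of a prime divisor on this cover. Then $\theta_E=\Res_{\tilde E}\theta$ defines an lc pair on $\tilde E$. Since $\tilde E$ is invariant, $g$ acts on $\tilde E$ over $E$, and
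$$
g^*\theta_E=\zeta\theta_E .
$$
The form $\theta^r$ comes from $X$. Its residue along $E$ defines $B_E$, and pulls back to a constant multiple of $\theta_E^r$. By Lemma \ref{lem-descent}(1), we have $B_E\in\Phi_\lambda$.

We claim that for every $k\in\N$,
$$
k\lambda(K_X+B)\sim0\quad\Longleftrightarrow\quad k\lambda(K_E+B_E)\sim0 .
$$
The forward implication follows by taking a residue. Conversely, a $k\lambda$-form on $E$ defining $B_E$ pulls back to a $g$-invariant constant multiple of $\theta_E^k$. So $\zeta^k=1$, and the claim follows from Lemma \ref{lem-cover}. Applying the induction hypothesis to $(E,B_E)$ finishes this case.

\medskip
\emph{Step 3: the case $c_F=0$.}
Now $\dim Z=c$, and we construct a boundary on $Z$. Choose a rational top form $\eta$ on $Z$ (take $\eta=1$ if $Z$ is a point). Write $\theta=\theta_F\otimes\eta^\lambda$, where $\theta_F$ is a $\lambda$-form on the generic fibre of $Y'\to Z'$.

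The minimal lc centres of the geometric generic fibre are points. The residue of $\theta_F$ at such a point $p$ is a non-zero element of the algebraic closure of $\C(Z')$.

Let $k\in\N$ be such that $k\lambda$ is even. By \eqref{eq-link}, the element $\rho_k=(\Res_p\theta_F)^k$ does not depend on $p$, nor on the ordering of the divisors through $p$. The absolute Galois group of $\C(Z')$ permutes the points $p$, so $\rho_k\in\C(Z')$. Put
$$
\omega_k=\rho_k\,\eta^{k\lambda},
$$
which is a $k\lambda$-form on $Z'$. These forms have the following properties.
\begin{enumerate}
\item We have $\omega_{kl}=\omega_k^{\,l}$ for all $l\in\N$.
\item If $S$ is a minimal lc centre of $(Y',B')$, then $S\to Z'$ is generically finite and surjective, and $\omega_k$ pulls back to $(\Res_S\theta)^k$.
\item We have $g^*\omega_k=\zeta^k\omega_k$.
\end{enumerate}
The first two hold by construction. For the third, note that $g$ maps $S$ isomorphically onto a minimal lc centre $g(S)$, and
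$$
g^*(\Res_{g(S)}\theta)^k=(\Res_S g^*\theta)^k=\zeta^k(\Res_S\theta)^k .
$$
Then apply (2) to both $S$ and $g(S)$.

By (3), the form $\omega_{2r}$ is $g$-invariant, so it descends to a form $\omega$ on $Z$. Put $B_Z=B_\omega$. The form $\Res_S\theta$ defines a klt pair on $S$. So (2) and Lemma \ref{lem-descent}(1), applied to $S\to Z$, show that $(Z,B_Z)$ is a klt log Calabi-Yau pair with $B_Z\in\Phi_\lambda$.

Finally, let $n=k\lambda$ be even. If $n(K_X+B)\sim0$, then $\zeta^k=1$. Hence $\omega_k$ descends to $Z$, and by (1) it trivialises $n(K_Z+B_Z)$.

Conversely, let $\xi$ be an $n$-form on $Z$ defining $B_Z$. Then $\xi^{2r}$ is a constant multiple of $\omega^k$. By (1), the pullback of $\xi$ to $Z'$ is a constant multiple of $\omega_k$. So $\omega_k$ is $g$-invariant, and $\zeta^k=1$ by (3). Hence $n(K_X+B)\sim0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-standard}}

\begin{proof}[Proof of Theorem \ref{thm-standard}]
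The condition is necessary by Theorem \ref{thm-main} with $\lambda=1$.

Conversely, let $m'\in I_c$ and $\lcm(2,m)=\lcm(2,m')$. Apply Lemma \ref{lem-cover}, with $\lambda=1$, to a klt pair of dimension $c$ and index $m'$. We get a variety $V$ with a top form $\theta$ defining a klt pair, and an automorphism $g$ of finite order which multiplies $\theta$ by a primitive $m'$-th root of unity.

On $W=V\times(\PP^1)^{d-c}$ consider the form
$$
\theta_W=\theta\wedge\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_{d-c}}{z_{d-c}} .
$$
It defines an lc pair of coregularity $c$. The involution $\iota\colon z_1\mapsto z_1^{-1}$ commutes with $g$ and multiplies $\theta_W$ by $-1$. Thus the finite group $\langle g,\iota\rangle$ acts on $\theta_W$ through the whole group of roots of unity of order dividing $\lcm(2,m')$. Some element $h$ of it therefore acts with order $m$. By Lemma \ref{lem-descent}(2), the quotient $W/\langle h\rangle$ carries the required pair.
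\end{proof}

\subsection{Proof of Theorem \ref{thm-two}}

\begin{proof}[Proof of Theorem \ref{thm-two}]
(1) For odd $m$ we have $\varphi(m)=\varphi(2m)$, and neither $m$ nor $2m$ equals $60$. So the assertion follows from Theorems \ref{thm-standard} and \ref{thm-surface}.

(2) We first prove the upper bound, by the method of \cite{Fuj,Ish}. Let $(X,B)$ be a connected slc pair as in the statement, of index $m$. Let
$$
Y=\operatorname{Spec}_X\bigoplus_{i=0}^{m-1}\OO_X\big(\rddown{i(K_X+B)}\big)
$$
be its index one cover \cite[2.49]{Kol}. It is \'etale at the generic points of the double locus. As $B$ is standard, $Y$ has a reduced slc crepant boundary $D$. Moreover $K_Y+D$ has a generator $\theta$, and a generator $g$ of the deck group multiplies $\theta$ by a primitive $m$-th root of unity $\zeta$.

The cover is connected. Indeed, let $s$ be a non-zero section of the $i$-th summand. Then $s^m$ is a non-zero section of the trivial line bundle $\OO_X(im(K_X+B))$, so it vanishes nowhere. This gives $i(K_X+B)\sim0$, and hence $i=0$. Since $Y$ is $S_2$, it is also connected in codimension one.

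Take dlt modifications of the components of the normalisation of $Y$. On the two branches along a component of the double locus, the residues of $\theta$ agree up to sign. Apply \eqref{eq-link} to the components of the normalisation and to these branches. It follows that any two minimal lc centres, on any such dlt models, are related by a birational map which identifies the residues of $\theta$ up to sign.

Apply this to a minimal lc centre $S$ and its translate by $g$. We get a birational self-map $\tau$ of $S$ with
$$
\tau^*\Res_S\theta=\pm\zeta\Res_S\theta .
$$
The top form $\Res_S\theta$ defines a klt pair with integral boundary. So $S$ is a canonical surface with $K_S\sim0$. Its minimal resolution is a K3 or abelian surface, and $\tau$ is an automorphism of it. Thus $\pm\zeta$ is an eigenvalue of an isometry of the transcendental lattice, which has rank at most $21$. Hence $\varphi(m)\leq21$, and so $\varphi(m)\leq20$.

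By (1), it remains to realise $m=60$. By Theorem \ref{thm-BF}, there are a projective K3 surface $S$ with a holomorphic $2$-form $\sigma\neq 0$, and an automorphism $\tau$ with $\tau^*\sigma=\zeta\sigma$, where $\zeta$ has order $60$. Choose an ample line bundle $L$ on $S$ and put
$$
P=\PP_S(L\oplus\tau^*L).
$$
The line bundle $\OO_P(1)$ is ample. It restricts to $L$ and $\tau^*L$ on the two disjoint sections $S_0$ and $S_\infty$.

Let $X$ be obtained from $P$ by gluing $S_\infty$ to $S_0$ by $\tau$. Then $X$ has normal crossing singularities. The bundle $\OO_P(1)$ descends to an ample line bundle on $X$, so $X$ is projective.

The sheaf $\omega_P(S_0+S_\infty)$ has a generator $\theta$ with residues $\sigma$ on $S_0$ and $-\sigma$ on $S_\infty$. The form $\theta^n$ descends to a generator of $\omega_X^{\otimes n}$ if and only if
$$
(-\sigma)^n=(-1)^n\tau^*\sigma^n ,
$$
that is, if and only if $\zeta^n=1$. So $X$ is an slc Calabi-Yau threefold of coregularity two and index $60$. For $d>3$, take its product with $d-3$ copies of $(\PP^1,0+\infty)$.

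Finally, the largest $m$ with $\varphi(m)\leq20$ is $66$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-degeneration}}

\begin{proof}[Proof of Theorem \ref{thm-degeneration}]
After shrinking $C$, we may assume that all lc centres of $(Y,Y_0)$ lie over $0$, and that $K_Y+Y_0$ has a generator $\theta$. The ratio $g^*\theta/\theta$ is a function on $C$, and it is a root of unity because $g$ has finite order. So it is a constant $\zeta$ of order $m$.

Let $(Y',T)$ be a $g$-equivariant dlt modification of $(Y,Y_0)$, with structure map $f\colon Y'\to C$. Then $T$ is the reduction of the fibre $Y'_0$.

Suppose $c=0$. Then $g$ permutes the zero-dimensional strata of $T$. By \eqref{eq-link}, the residues of $\theta$ at these points are non-zero numbers which agree up to sign. Hence $\zeta=\pm1$, as required.

Suppose $c>0$. The variety $Y'$ has rational singularities. So the sheaves $R^jf_*\OO_{Y'}$ on the curve $C$ are locally free, by Koll\'ar's torsion-freeness theorem and duality \cite{Kol86}. They therefore commute with base change, and $H^j(Y'_0,\OO_{Y'_0})=0$ for $0<j<d$.

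The variety $T$ is Du Bois \cite{KK}, so the composition
$$
H^j(T,\C)\longrightarrow H^j(Y'_0,\OO_{Y'_0})\longrightarrow H^j(T,\OO_T)
$$
is surjective. Hence $H^j(T,\OO_T)=0$ for $0<j<d$. The complex $\DD(T)$ is connected and has dimension $d-c<d$. By \eqref{eq-inject}, it is acyclic.

By Lemma \ref{lem-lefschetz} there is a $g$-invariant lc place $E$. Extract it on an equivariant dlt modification. It lies over $0$, so it is projective. The form $\Res_E\theta$ defines a log Calabi-Yau pair of coregularity $c$ on $E$, and $g$ multiplies this form by $\zeta$. By Lemma \ref{lem-descent}(2), the quotient $E/\langle g\rangle$ carries an lc log Calabi-Yau pair with standard coefficients, coregularity $c$ and index $m$. The result now follows from Theorem \ref{thm-main} with $\lambda=1$.
\end{proof}

\begin{thebibliography}{FFMP}

\bibitem[BF]{BF} E. Bayer-Fluckiger, \emph{K3 surfaces, cyclotomic polynomials and orthogonal groups}, arXiv preprint (2023).

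\bibitem[ETW]{ETW} L. Esser, B. Totaro and C. Wang, \emph{Calabi-Yau varieties of large index}, arXiv:2209.04597.

\bibitem[FFMP]{FFMP} F. Figueroa, S. Filipazzi, J. Moraga and J. Peng, \emph{Complements and coregularity of Fano varieties}, Forum Math. Sigma \textbf{13} (2025).

\bibitem[FMM]{FMM} S. Filipazzi, M. Mauri and J. Moraga, \emph{Index of coregularity zero log Calabi--Yau pairs}, Algebra Number Theory \textbf{19} (2025), no. 2.

\bibitem[Fuj]{Fuj} O. Fujino, \emph{The indices of log canonical singularities}, Amer. J. Math. \textbf{123} (2001), 229--253.

\bibitem[Ish]{Ish} S. Ishii, \emph{The global indices of log Calabi-Yau varieties: a supplement to Fujino's paper ``The indices of log canonical singularities''}, arXiv preprint (2000).

\bibitem[Jia]{Jiang} C. Jiang, \emph{A gap theorem for minimal log discrepancies of noncanonical singularities in dimension three}, J. Algebraic Geom. \textbf{30} (2021), 759--800.

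\bibitem[JL]{JL} C. Jiang and H. Liu, \emph{Boundedness of log pluricanonical representations of log Calabi--Yau pairs in dimension 2}, Algebra Number Theory \textbf{15} (2021), 545--567.

\bibitem[Kol86]{Kol86} J. Koll\'ar, \emph{Higher direct images of dualizing sheaves I}, Ann. of Math. \textbf{123} (1986), 11--42.

\bibitem[Kol13]{Kol} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math. 200, Cambridge University Press, 2013.

\bibitem[KK]{KK} J. Koll\'ar and S. Kov\'acs, \emph{Log canonical singularities are Du Bois}, J. Amer. Math. Soc. \textbf{23} (2010), 791--813.

\bibitem[KM]{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, Cambridge University Press, 1998.

\bibitem[KX]{KX} J. Koll\'ar and C. Xu, \emph{The dual complex of Calabi--Yau pairs}, Invent. Math. \textbf{205} (2016), 527--557.

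\bibitem[MO]{MO} N. Machida and K. Oguiso, \emph{On K3 surfaces admitting finite non-symplectic group actions}, J. Math. Sci. Univ. Tokyo \textbf{5} (1998), 273--297.

\bibitem[Mas]{Mas} Y. Masamura, \emph{Relations between indices of Calabi--Yau varieties and pairs}, arXiv preprint.

\bibitem[OAI]{OAI} OpenAI, \emph{Uniform indices for semi-log-canonical log Calabi--Yau pairs}, preprint, 5 October 2026, \texttt{github.com/openai/math}.

\bibitem[UI]{UI} \emph{Uniform indices and effective Iitaka fibrations}, arXiv:2612.25064.

\bibitem[Xu]{Xu} Y. Xu, \emph{Some results about the index conjecture for log Calabi-Yau pairs}, arXiv preprint (May 2019).

\end{thebibliography}

\end{document}
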